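\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[One Homotopy for the Irreducible Decomposition]
      {One Homotopy to compute the Numerical Irreducible Decomposition
       of an Algebraic Set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The cascade of A.~Sommese and J.~Verschelde finds generic
points on all solution components of a polynomial system. It uses one
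homotopy for each dimension, and its output must afterwards be cleared
of junk points and sorted into components. In this article the cascade
is replaced by a single homotopy, in which the $k$-th equation is
perturbed by $t^k$ times a linear function. Its endpoints contain a
complete witness set of every component of every dimension, each point
being reached as often as its multiplicity. An endpoint is junk exactly
when a certain sum over the paths that reach it is unbounded, and limits
of derivatives along the same paths give the partition into irreducible
components. No further paths and no deflation are needed, and the
components may be nonreduced. The number of paths is the B\'ezout
number, which is the least possible in terms of the degrees.

\bigskip

\noindent {\bf AMS Subject Classification.} 65H10, 65H14, 14Q65, 14C17.

\noindent {\bf Keywords.} polynomial system, homotopy continuation,
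generic points, witness set, numerical irreducible decomposition,
junk point, residue.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a system
\begin{equation}
 f(x)=\left[\begin{array}{c}
   f_1(x_1,\ldots,x_n)\\ \vdots\\ f_N(x_1,\ldots,x_n)
 \end{array}\right]
\end{equation}
of complex polynomials, not all zero, with solution set $V$. Fix generic
affine linear functions $L_1,\ldots,L_n$. Following Sommese and Wampler
\cite{SW}, one represents an irreducible component $W$ of $V$ of
dimension $i$ by its {\em witness set}, the $\deg W$ points of $W$ at
which $L_1,\ldots,L_i$ vanish. The list of these sets, one for each
component, is the {\em numerical irreducible decomposition} of $V$
\cite{SVW1}. Sommese and Verschelde \cite[Theorem~3]{SV} proved that,
once an embedded system has been solved, a cascade of $n$ further
homotopies yields finite sets $\sX_i$ which contain the witness sets of
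the $i$-dimensional components. The set $\sX_i$ may also contain points
of larger components, called {\em junk}, and it does not show which
points lie on the same component.

\smallskip

There are thus three tasks: to find the points, to remove the junk, and
to sort what is left. For the first, the regenerative cascade \cite{HSW}
and $u$-generation \cite{DLR} often follow fewer paths than \cite{SV},
but they too run a sequence of homotopies, each started from the output
of the one before. Junk is removed by a membership test \cite{SVW1}, or
by a local dimension test which computes the multiplicity structure at
the point \cite{BHPS,HSSV}. Sorting is done with monodromy loops and the
trace test \cite{SVW2}, and on nonreduced components the loops call for
deflation or singular path tracking. See \cite{Br} for a recent
implementation of this scheme.

\smallskip

Two earlier methods use just one homotopy. Bates, Eklund, Hauenstein and
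Peterson \cite{BEHP} use excess intersection theory to reach at least
one smooth point on every component. The witness sets are then built in
a separate phase, based on isosingular sets. Chen \cite{Ch} gives a
piecewise smooth polyhedral homotopy which visits the dimensions one
after another and passes through at least one point of each reduced
component in the torus.

\smallskip

We show that one homotopy suffices for all three tasks. Let
$g_1,\ldots,g_n$ be generic linear combinations of the $f_j$, and
consider the equations
\begin{equation}\label{basic}
   g_k(x)=t^kL_k(x),\qquad k=1,\ldots,n .
\end{equation}
The idea is that near a component of dimension $i$ the last $n-i$
equations force $f=O(t^{i+1})$, whereupon the first $i$ equations force
$L_1,\ldots,L_i$ to zero. Each path thus selects the slice of the right
dimension by itself. Terms of order $t^{n+1}$ do not disturb this, so a
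start system $G$ can be built into the same homotopy.

\begin{algorithm}\label{alg} {\rm Irreducible decomposition by one
graded homotopy.

\smallskip

\begin{tabular}{lr}
Input: $f$. & {\em $N$ equations on $\cc^n$}\\
Output: the witness set of each component. & {\em with multiplicities}\\
\\
$g:=Rf$; & {\em $R$ is a random $n\times N$ matrix}\\
$H_k:=(1-t^{n+1})(g_k-t^kL_k)+\gamma t^{n+1}G_k$;
   & {\em $\gamma\in\cc$ is random}\\
follow the zeros of $H$ from $t=1$ to $t=0$;
   & {\em the only continuation}\\
for $i$ from $0$ to $n-1$ do & {\em in any order}\\
\ \ \ $\sX_i:=$ endpoints in $V$ with & \\
\ \ \ \ \ \ $L_1=\cdots=L_i=0$, $L_{i+1}\ne0$;
   & {\em witness points and junk}\\
\ \ \ $\sW_i:=\{p\in\sX_i : \Res_p(t)$ is bounded$\}$;
   & {\em witness points}\\
\ \ \ if $i\ge1$, split $\sW_i$ by solving (\ref{linsys});
   & {\em a linear system}\\
end for. &
\end{tabular}
}
\end{algorithm}

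The function $\Res_p$ and the system (\ref{linsys}) are defined in
section two. Both come from values of explicit rational functions on the
paths already followed. Our main results, Theorem~\ref{main} and
Corollary~\ref{counts}, say that with probability one:
\begin{enumerate}
\item $\sX_i$ contains the whole witness set of every $i$-dimensional
 component, and the number of paths ending at a witness point is its
 multiplicity;
\item the two tests discard exactly the junk and return exactly the
 partition into irreducible components, reduced or not; and
\item if the degrees are $d_1\ge\cdots\ge d_N \ge 1$, then
 $d_1\cdots d_{\min(n,N)}$ paths are followed in all, and no smaller
 number suffices for all systems of these degrees.
\end{enumerate}
For a square system this is the number of paths that the total degree
homotopy spends on the isolated solutions alone. The cascade follows up
to $n+1$ times as many. Like the theorem of \cite{SV}, ours are
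statements about exact paths and their limits.

\smallskip

Section three treats an example by hand. Section four supplies the
results on generic sections, residues and traces which the proofs use.
Start systems and path counts are the subject of section five, and
section six lists what remains open.

\section{A Graded Homotopy for a Polynomial System}

We keep the generality of \cite{SV}. Let $X\subset\cc^A$ be a connected
algebraic manifold of dimension $n$, let $f_1,\ldots,f_N$ be regular
functions on $X$, not all zero, and let $V$ be their common zero set.
After appending zero functions we may assume $N\ge n$. Put $g=Rf$ for an
$n\times N$ matrix $R$, and let $L_1,\ldots,L_n$ be affine linear
functions on $\cc^A$. Throughout, $(R,L_1,\ldots,L_n)$ is {\em generic},
that is, it lies in a dense Zariski open set which depends only on $X$
and $f$. The conditions that we impose are constructible, so it does not
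matter in which order they are imposed. We write $\sW_i$ for the union of
the witness sets of the $i$-dimensional components of $V$.

A {\em graded homotopy} is a system $H=(H_1,\ldots,H_n)$ of the form
\begin{equation}\label{graded}
  H_k(x,t)=g_k(x)-t^kM_k(x,t),\qquad M_k(x,0)=L_k(x),
\end{equation}
with $M_k$ regular on $X\times\cc$ and otherwise arbitrary. Both
(\ref{basic}) and the homotopy in Algorithm~\ref{alg} are graded. A
{\em path} is a continuous solution $x(t)$ of $H(x,t)=0$, defined for
small $t>0$. Two paths that agree for all small $t$ are identified. The
limit as $t\to0$, if it exists, is the {\em endpoint}.

The {\em level} of a point $p\in V$ is the largest $i\ge0$ such that
$L_1(p)=\cdots=L_i(p)=0$. By Bertini's theorem (Theorem~\ref{bertini}),
levels are at most $\dim V\le n-1$, and the points of $\sW_i$ have level
$i$. Let $\sX_i$ be the set of endpoints in $V$ of level $i$.

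When a level $i$ has been fixed, we put
\begin{equation}
  F:=(L_1,\ldots,L_i,H_{i+1},\ldots,H_n),\qquad
  J:=\det\frac{\partial F}{\partial x},\qquad K:=(i+1)(n-i).
\end{equation}
If $X\neq\cc^n$, then $J$ is computed in any fixed holomorphic chart
around the endpoint under study. For a point $p\in V$ of level $i$ we have
\begin{equation}\label{iso}
  p\in\sW_i\iff p \text{ is an isolated zero of } F(\cdot,0).
\end{equation}
Indeed, by Bertini's theorem $F(\cdot,0)$ has finitely many zeros outside
$V$. The slice $L_1=\cdots=L_i=0$ misses the components of dimension less
than $i$, and meets those of dimension $i$ in finitely many smooth points
of $V$. Its intersection with a component of dimension greater than $i$
has no isolated point. This proves (\ref{iso}). As usual, the
{\em multiplicity} of $p\in\sW_i$ is its multiplicity as a zero of the
square system $F(\cdot,0)=(L_1,\ldots,L_i,g_{i+1},\ldots,g_n)$.

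The following lemma describes all solutions which approach $V$. We work
on the normalized blow-up, as is customary in excess intersection theory
\cite[Chapters 6 and 11]{Fu}. The sets $S_i$ in the proof correspond to
linear sections of the St\"uckrad--Vogel cycle, compare \cite{vG}, and
the weights $t^k$ imitate the classical degeneration of the diagonal of
${\mathbb P}^n\times{\mathbb P}^n$ into products of linear spaces. No
results from these theories are needed.

\begin{lemma}\label{key}
Let $H$ be a graded homotopy and let $0\le i\le n-1$. There are a finite
set $S_i$, integers $m_q\ge1$ for $q\in S_i$, and maps $\xi_q(y,t,\tau)$
into $X$, holomorphic near the origin of $\cc^i\times\cc\times\cc$, such
that
\[
  L_k(\xi_q(y,t,\tau))=y_k\quad(k\le i),\qquad \xi_q(y,0,0)\in V,
  \qquad \xi_q(0,0,0)\text{ has level } i,
\]
and such that the following holds. For small $t\in\cc\setminus\{0\}$,
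$q\in S_i$, and a root $\tau$ of $\tau^{m_q}=t^{i+1}$, call the image of
a fixed small polydisc under $y\mapsto\xi_q(y,t,\tau)$ a {\em sheet}
over $t$. Then:
\begin{enumerate}
\item the sheets over $t$ are pairwise disjoint, $H_{i+1},\ldots,H_n$
 vanish on them, and $\|f\|/|t|^{i+1}$ lies between two positive
 constants on them;
\item on a sheet $J\ne0$ and $1/J=\tau\,t^{-K}\psi_q(y,t,\tau)$, where
 $\psi_q$ is holomorphic near the origin;
\item each sheet contains exactly one zero of $H(\cdot,t)$; this zero is
 nonsingular, and its coordinate $y$ is holomorphic in $(t,\tau)$ and is
 $O(t)$; and
\item if $x_\nu$ tends to a point of $V$ of level $i$, if
 $0\ne t_\nu\to0$, and if $H_k(x_\nu,t_\nu)=0$ for all $k>i$, then $x_\nu$
 lies on a sheet over $t_\nu$ for all large $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V$ is nonempty. Let $\pi:B\to X$ be the normalization
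of the blow-up of the ideal $(f_1,\ldots,f_N)$. This map is proper, and it
is an isomorphism over $X\setminus V$. We use the same letter for a
function on $X$ and for its pullback. On $B$ the $f_j$ generate an
invertible ideal sheaf $\sI$, whose zero set $E=\pi^{-1}(V)$, taken
reduced, has pure dimension $n-1$. Let $\sigma_k$ denote $g_k$ regarded as
a section of the line bundle $\sI$. The $\sigma_k$ are generic members of
a space of sections without base points, and so are the $L_k$. Define
\[
  S_i:=\{q\in E : L_1=\cdots=L_i=0,\ \sigma_{i+2}=\cdots=\sigma_n=0
  \text{ at } q\}.
\]
These are $n-1$ equations. Since $B$ is normal, the singular loci of $B$
and $E$ have dimension at most $n-2$. So Theorem~\ref{bertini} shows that
$S_i$ is finite, that $B$ and $E$ are smooth at its points, that the $n-1$
equations are transversal on $E$ there, and that neither $L_{i+1}$ nor
$\sigma_{i+1}$ vanishes at a point of $S_i$. These conditions do not
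involve the $M_k$.

Fix $q\in S_i$. The function $g_{i+1}$ generates $\sI$ at $q$. Hence
$g_{i+1}=w^mL_{i+1}$ for some $m=m_q\ge1$ and some local holomorphic
coordinate $w$ which defines $E$. The quotients $u_k:=g_k/w^m$ are
holomorphic, and by transversality
\begin{equation}\label{coords}
   L_1,\ldots,L_i,\ w,\ u_{i+2},\ldots,u_n
\end{equation}
are coordinates on $B$ centered at $q$. Near $(q,0)\in B\times\cc$ let
$\rho$ be the $m$-th root of $M_{i+1}/L_{i+1}$ which equals $1$ for $t=0$.
With a new variable $\tau$, put
\[
  P_k:=\begin{cases}
    M_k-t^{i+1-k}\rho^mu_k, & k\le i,\\
    w-\tau\rho, & k=i+1,\\
    \rho^mu_k-t^{k-i-1}M_k, & k\ge i+2.
  \end{cases}
\]
For $t=\tau=0$ the $P_k$ are the coordinates (\ref{coords}). Substituting
$g_k=w^mu_k$ in (\ref{graded}) gives
\begin{equation}\label{ident}
  H_{i+1}=L_{i+1}(w^m-t^{i+1}\rho^m),\qquad
  H_k-\frac{u_k}{L_{i+1}}H_{i+1}=\begin{cases}
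    -t^kP_k, & k\le i,\\ t^{i+1}P_k, & k\ge i+2.\end{cases}
\end{equation}
By the implicit function theorem, the system
\begin{equation}\label{ift}
   L_k=y_k\quad(k\le i),\qquad P_k=0\quad(k>i)
\end{equation}
has a unique solution near $q$, holomorphic in $(y,t,\tau)$. Let
$\xi_q(y,t,\tau)$ be its image under $\pi$. For $\tau=0$ the solution has
$w=0$, so its image lies in $V$.

Suppose that $\tau^m=t^{i+1}\ne0$. Then $w=\tau\rho\ne0$, so the solution
lies outside $E$, where $\pi$ is an isomorphism. Different points $q$
have disjoint neighborhoods, and for fixed $q$ and $t$ the point
determines $\tau=w/\rho$. So the sheets are disjoint. By (\ref{ident}) the
functions $H_{i+1},\ldots,H_n$ vanish on them, and $\|f\|$ is comparable to
$|w|^m$, hence to $|t|^{i+1}$. This is the first assertion.

At a point of a sheet, with $t$ and $\tau$ held fixed, (\ref{ident}) gives
\[
  dH_{i+1}=mL_{i+1}(\tau\rho)^{m-1}dP_{i+1},\qquad
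  dH_k\equiv t^{i+1}dP_k \pmod{dH_{i+1}}\quad(k\ge i+2).
\]
So the Jacobian of $F$ in the coordinates (\ref{coords}) is
$\tau^{m-1}t^{(i+1)(n-i-1)}=t^K/\tau$ times a holomorphic function of
$(y,t,\tau)$ which is nonzero at the origin. It also equals $J$ times the
Jacobian of $\pi$, and the latter is holomorphic. The second assertion
follows.

On a sheet we have $H_k=-t^kP_k$ for $k\le i$. As a function of
$(y,t,\tau)$, such a $P_k$ is holomorphic and reduces to $y_k$ for $t=0$.
Hence $P_1=\cdots=P_i=0$ has a unique small solution $y(t,\tau)$. It is
nonsingular and holomorphic, and it vanishes for $t=0$. Since $J\ne0$, the
equations $H_{i+1},\ldots,H_n$ cut out the sheet transversally, so the
corresponding zero of $H(\cdot,t)$ is nonsingular. This is the third
assertion.

In the situation of the fourth assertion,
$g_{i+1}(x_\nu)=t_\nu^{i+1}M_{i+1}(x_\nu,t_\nu)\ne0$ for large $\nu$. So
$x_\nu$ has a unique lift to $B$, and at this lift
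\[
  \sigma_k=t_\nu^{\,k-i-1}\,\frac{M_k}{M_{i+1}}\,\sigma_{i+1}
  \qquad(k\ge i+2).
\]
Therefore all accumulation points of the lifts belong to $S_i$. As $\pi$
is proper, the lifts approach $S_i$. For a lift near $q\in S_i$ put
$\tau_\nu:=w/\rho$. By (\ref{ident}) we have $\tau_\nu^m=t_\nu^{i+1}$, and
the lift solves (\ref{ift}) with $y_k=L_k(x_\nu)$. By uniqueness $x_\nu$
lies on a sheet.
\end{proof}

Next we define the two tests. Fix the level $i$. If $J(x,t)\ne0$ and
$v\in\cc^n$, there is a unique power series $\chi_v(s)$ with values in $X$
such that
\begin{equation}
  \chi_v(0)=x,\qquad F(\chi_v(s),t)=F(x,t)+sv .
\end{equation}
Its coefficients are found one after another from linear systems with the
same matrix $\partial F/\partial x$. Let $L_0$ be one more affine linear
function, chosen generically after $H$. Write $[s^k]$ for the coefficient
of $s^k$ and $e_1$ for the first unit vector, and put
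\begin{equation}
  \Phi(x,t):=\sum_{k=0}^{K-1}\,[s^k]\,
    \frac{1}{(L_0J)\bigl(\chi_{-F(x,t)}(s),t\bigr)},\qquad
  \Theta_k(x,t):=\chi_{e_1}^{(k)}(0)\in\cc^A .
\end{equation}
For $X=\cc^n$ these are rational functions of $(x,t)$. The order
$K\le(n+1)^2/4$ does not depend on degrees or multiplicities. For
$p\in\sX_i$ let
\begin{equation}
  \Res_p(t):=\sum_{\text{paths with endpoint } p}\Phi(x(t),t).
\end{equation}
At level $0$ we have $F=H$, which vanishes on the paths, so $\Res_p$ is
simply the sum of the values of $1/(L_0J)$.

\begin{theorem}\label{main}
Let $f$ be not identically zero, let $R,L_1,\ldots,L_n$ be generic, let
$H$ be any graded homotopy, and let $L_0$ be generic. Then the following
holds for each $i$ from $0$ to $n-1$.
\begin{enumerate}
\item Finitely many paths end in $\sX_i$. For small $t$ they consist of
 nonsingular zeros of $H(\cdot,t)$, and $\|f(x(t))\|/t^{i+1}$ lies between
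 two positive constants.
\item We have $\sW_i\subset\sX_i$, and the number of paths ending at
 $p\in\sW_i$ equals the multiplicity of $p$.
\item For $p\in\sX_i$ the function $\Res_p$ extends meromorphically to
 $t=0$, with a pole of order at most $K-1$. It is bounded as $t\to0$ if
 and only if $p\in\sW_i$.
\item Let $i\ge1$. Along all paths ending at $p\in\sW_i$, the vector
 $\Theta_k(x(t),t)$ tends to the same limit $\Theta_k(p)$. The solutions
 $(c_p)$ of
\begin{equation}\label{linsys}
   \sum_{p\in\sW_i}c_p\,\Theta_k(p)=0,\qquad 2\le k\le\#\sW_i,
\end{equation}
 are exactly the vectors which are constant on the witness set of each
 irreducible component. Moreover, a subset $T\subset\sW_i$ is a union of
 witness sets of components if and only if $\sum_{p\in T}\Theta_2(p)=0$.
\end{enumerate}
\end{theorem}

In particular, two points $p,p'\in\sW_i$ lie on the same component exactly
when $c_p=c_{p'}$ for each vector in a basis of solutions of
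(\ref{linsys}). Since no level exceeds $\dim V$, the dimension of a
nonempty $V$ is the largest $i$ for which $\sX_i$ is nonempty.

\begin{proof}[Proof of Theorem~\ref{main}]
By assertions 1, 3 and 4 of Lemma~\ref{key}, the paths ending in $\sX_i$
correspond bijectively to the pairs formed by a point $q\in S_i$ and a
branch of $\tau=t^{(i+1)/m_q}$ over $t>0$. The endpoint is
$\xi_q(0,0,0)$. Part 1 follows from the same lemma.

Let $p\in V$ have level $i$, and let $\mu\ge0$ be the number of paths
ending at $p$. Put
\[
  Z_t:=\{\xi_q(0,t,\tau) : \xi_q(0,0,0)=p,\ \tau^{m_q}=t^{i+1}\}.
\]
By Lemma~\ref{key} this is a set of $\mu$ distinct nonsingular zeros of
$F(\cdot,t)$, and it accounts for all zeros of $F(\cdot,t)$ which tend to
$p$. If $p\in\sW_i$, then $p$ is an isolated zero of $F(\cdot,0)$ by
(\ref{iso}). The number of nearby zeros of $F(\cdot,t)$ is then the
multiplicity of $p$, by conservation of number \cite[Lemma~5]{SV}. So
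$\mu$ equals this multiplicity and is positive, which proves part 2.

Now let $p\in\sX_i$. Consider a sheet which belongs to $p$, and let
$x^*=\xi_q(y^*,t,\tau)$ be the zero of $H(\cdot,t)$ on it. On the sheet
$F=(y,0)$, so the series which defines $\Phi(x^*,t)$ is
\[
  \chi_{-F(x^*,t)}(s)=\xi_q((1-s)y^*,t,\tau).
\]
Since $L_0(p)\ne0$, Lemma~\ref{key} gives
$1/(L_0J)=\tau t^{-K}\psi(y,t,\tau)$ on the sheet, with $\psi$ holomorphic
near the origin. As $y^*=O(t)$, the function
$s\mapsto\psi((1-s)y^*,t,\tau)$ is holomorphic and uniformly bounded on a
disc $|s|\le c/|t|$, with $c>0$ fixed. By Cauchy's estimates its $k$-th
Taylor coefficient is at most a constant times $(|t|/c)^k$. So the sum of
the first $K$ coefficients differs from the value at $s=1$ by $O(t^K)$,
and
\[
  \Phi(x^*,t)=\tau t^{-K}\psi(0,t,\tau)+O(\tau).
\]
The sum of $\Phi(x^*,t)$ over the sheets which belong to $p$ is therefore
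a single-valued holomorphic function on a punctured disc, of size
$o(|t|^{-K})$. This gives the meromorphic extension of $\Res_p$, and it
shows that
\begin{equation}
  \Res_p(t)=\sum_{x\in Z_t}\frac{1}{L_0(x)J(x,t)}+o(1).
\end{equation}
The points of $Z_t$ satisfy $\|x-p\|=O(|t|+|\tau|)$ and $1/J=O(t^{-K})$. By
the residue criterion, Lemma~\ref{residue}, the sum is bounded if and only
if $p$ is an isolated zero of $F(\cdot,0)$. With (\ref{iso}) this proves
part 3.

Finally let $p\in\sW_i$ with $i\ge1$. On a sheet,
$\Theta_k=\partial^k\xi_q/\partial y_1^k$. Since $\xi_q$ is holomorphic
at the origin, $\Theta_k(x(t),t)$ tends to the $k$-th derivative at $s=0$
of the arc $\xi_q((s,0,\ldots,0),0,0)$. This arc lies in $V$, starts at
$p$, and satisfies $L_1=s$ and $L_2=\cdots=L_i=0$. Near $p$ the set $V$
coincides with the closure $Z$ in $\cc^A$ of the union of its
$i$-dimensional components. So the arc is the arc $\omega_p$ of
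Lemma~\ref{trace}, whichever path was used, and that lemma gives part 4.
\end{proof}

\section{An Example Worked Out by Hand}

The zero set of
\begin{equation}
  f(x)=\left[\begin{array}{c} x_1^2(x_1-1)^2\\ x_1x_2\end{array}\right]
\end{equation}
consists of the line $x_1=0$ and the double point $(1,0)$. The line carries
an embedded point at the origin. With $R^{-1}=(\lambda_{jk})$, the homotopy
(\ref{basic}) becomes
\begin{equation}\label{ex}
  \left\{\begin{array}{rcl}
   x_1^2(x_1-1)^2-t\lambda_{11}L_1-t^2\lambda_{12}L_2&=&0\\
   x_1x_2-t\lambda_{21}L_1-t^2\lambda_{22}L_2&=&0.
  \end{array}\right.
\end{equation}
Eliminating $x_2$ leaves a quintic in $x_1$, so there are five paths. Put
$\alpha=\lambda_{11}L_1(0,0)$ and $\beta=\lambda_{11}L_1(1,0)$. The leading
terms are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|l|}\hline
endpoint & level & \#paths & behavior as $t\to0$\\ \hline\hline
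$x_1=L_1=0$ & 1 & 1 &
  $x_1=O(t^2)$, \ $L_1\sim-t\lambda_{12}L_2/\lambda_{11}$\\
$(1,0)$ & 0 & 2 & $x_1=1\pm\sqrt{\beta t}+O(t)$, \ $x_2=O(t)$\\
$(0,0)$ & 0 & 2 &
  $x_1=\pm\sqrt{\alpha t}+O(t)$, \ $x_2\sim\lambda_{21}x_1/\lambda_{11}$\\
\hline
\end{tabular}
\end{center}
The first path finds the witness point of the line. Each of the other two
endpoints attracts two paths with winding number two, so neither path
counts nor winding numbers reveal which of them is junk.

\smallskip

The residue test does. Up to the constant factor $\det R$, which we omit,
$J$ is the Jacobian of (\ref{ex}). On the paths to $(1,0)$ it equals
$\pm2\sqrt{\beta t}+O(t)$, and the large terms of the two reciprocals
cancel. On both paths to the origin it equals $2\alpha t+O(t^{3/2})$, and
they add up. Thus
\begin{equation}
  \Res_{(1,0)}(t)=O(1),\qquad
  \Res_{(0,0)}(t)\sim\frac{1}{\alpha L_0(0,0)\,t}.
\end{equation}
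The point $(1,0)$ is kept with multiplicity two, and the origin is
discarded.

\smallskip

From a total degree start system, Algorithm~\ref{alg} follows $8$ paths
here. The cascade follows $8+4$, even when it is told that $\dim V\le1$,
and it leaves the status of the origin undecided. For the example in
\cite[\S3]{SV} the corresponding numbers are $12$ and $17$.

\section{Bertini's Theorem, a Residue Criterion and a Trace Criterion}

We have used Bertini's theorem in the following standard form, compare
\cite[Example~12.1.11]{Fu} and \cite[\S4]{SV}.

\begin{theorem}[Bertini]\label{bertini}
Let $Y$ be a complex algebraic set of dimension at most $r$. For
$k=1,\ldots,r$ let $s_k$ be a generic member of a finite dimensional space
of sections, without base points, of a line bundle on $Y$. Then
$s_1,\ldots,s_r$ have finitely many common zeros. There are none if
$\dim Y<r$, and all are nonsingular if $Y$ is smooth.
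\end{theorem}

The junk test rests on the next theorem. It is due to Vasconcelos
\cite{Va} for polynomials. For germs see Hickel
\cite[Th\'eor\`eme~1.1]{Hi}.

\begin{theorem}[Vasconcelos, Hickel]\label{jacobian}
If $n$ holomorphic germs at the origin of $\cc^n$ have a nonisolated common
zero there, then their Jacobian determinant belongs to the ideal which
they generate.
\end{theorem}

The first half of the following lemma is the classical continuity of the
Grothendieck residue, and the second half is a converse. For a relation
of a global kind, between sums of residues and zeros at infinity, see
\cite{DD}.

\begin{lemma}[Residue Criterion]\label{residue}
Let $F(x,t)$ be a system of $n$ holomorphic functions near
$(p,0)\in X\times\cc$, and let $J=\det(\partial F/\partial x)$. For small
$t>0$ let $Z_t$ be a set of $\mu\ge1$ nonsingular zeros of $F(\cdot,t)$,
on which $\|x-p\|=O(t^\epsilon)$ and $1/J=O(t^{-K})$ for some
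$\epsilon,K>0$. For a holomorphic germ $h$ at $(p,0)$ put
\[
  r_t(h):=\sum_{x\in Z_t}\frac{h(x,t)}{J(x,t)}.
\]
\begin{enumerate}
\item If $p$ is an isolated zero of $F(\cdot,0)$ and $Z_t$ contains all
 zeros of $F(\cdot,t)$ near $p$, then $r_t(h)$ is bounded as $t\to0$ for
 every $h$.
\item If $p$ is not an isolated zero of $F(\cdot,0)$, then $r_t(1/L_0)$ is
 unbounded as $t\to0$ for a generic affine linear function $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, for small $t$,
\[
  r_t(h)=\frac{1}{(2\pi\sqrt{-1})^n}\int_\Gamma
   \frac{h(x,t)\,dx_1\wedge\cdots\wedge dx_n}{F_1(x,t)\cdots F_n(x,t)}
\]
in local coordinates, where $\Gamma$ is a fixed small cycle
$\{|F_k(x,0)|=\epsilon_k,\ 1\le k\le n\}$; see \cite[Chapter~5, \S1]{GH}.
The integral is continuous at $t=0$.

In the second case, Theorem~\ref{jacobian} gives
$J(x,0)=\sum_ka_k(x)F_k(x,0)$ with holomorphic $a_k$. Hence
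$J-\sum_ka_kF_k=t\,h$ for a holomorphic germ $h$. On $Z_t$ we get
$h/J=1/t$, so $r_t(h)=\mu/t$ is unbounded.

Choose an integer $b$ with $b\min(\epsilon,1)\ge K$. Then $r_t$ is bounded
on every germ which vanishes to order $b$ at $(p,0)$. Extend $h$ to a
neighborhood of $(p,0)$ in $\cc^A\times\cc$ and expand it in powers of $t$
and $x-p$. Some monomial $t^j(x-p)^\alpha$ of degree less than $b$ must have
unbounded $r_t$, and then so does $(x-p)^\alpha$. Write
$L_0(x)=L_0(p)\,(1-\beta\cdot(x-p))$ with $\beta\in\cc^A$. In the vector
space of functions of $t$ modulo those bounded as $t\to0$, we have
\[
  L_0(p)\,r_t(1/L_0)\equiv\sum_{|\alpha|<b}
    \frac{|\alpha|!}{\alpha!}\,\beta^\alpha\,r_t\bigl((x-p)^\alpha\bigr).
\]
This polynomial in $\beta$ has a nonzero coefficient, so its value at a
generic $\beta$ is nonzero.
\end{proof}

The last lemma is a form of the trace test of Sommese, Verschelde and
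Wampler \cite{SVW2}; see also \cite{LRS}. The use of derivatives in this
test is due to Brake, Hauenstein and Liddell \cite{BHL}, and the use of
linear relations between power series roots goes back to the
factorization method of \cite{SSH}. We prove the version that we need.

\begin{lemma}[Trace Criterion]\label{trace}
Let $Z\subset\cc^A$ be a closed algebraic set of pure dimension $i\ge1$ and
degree $\delta$. Let $L_1,\ldots,L_i$ be generic, and let $\sW$ be the set
of their common zeros on $Z$. For $p\in\sW$ let $\omega_p(s)$ be the arc in
$Z$ with $\omega_p(0)=p$ on which $L_1=s$ and $L_2=\cdots=L_i=0$.
\begin{enumerate}
\item A vector $c\in\cc^{\sW}$ satisfies $\sum_pc_p\,\omega_p^{(k)}(0)=0$ for
 $2\le k\le\delta$ if and only if it is constant on the witness set of each
 irreducible component of $Z$.
\item A subset $T\subset\sW$ satisfies $\sum_{p\in T}\omega_p''(0)=0$ if and
 only if it is a union of such witness sets.
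\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's irreducibility theorem, $L_2,\ldots,L_i$ cut the components of
$Z$ in distinct irreducible curves. So we may assume that $i=1$.

Let $\Omega$ be the Zariski open set of affine linear functions $L$ whose
zero set meets $Z$ transversally in $\delta$ points. The numberings of these
points form a finite unramified cover of $\Omega$. Let $\tilde\Omega$ be a
connected component of this cover, with function field $\ff$. The points
$p_1,\ldots,p_\delta$ are regular maps $\tilde\Omega\to\cc^A$, each with values
in one component of $Z$. The flow $L\mapsto L-s$ defines a derivation
$\partial$ of $\ff$ with $\omega_{p_j}^{(k)}(0)=\partial^kp_j$. Put
\[
  \sK_r:=\Bigl\{c\in\ff^\delta : \sum_jc_j\,\partial^kp_j=0
     \text{ for } 2\le k\le r\Bigr\},\qquad \sK:=\bigcap_{r\ge1}\sK_r .
\]
We claim that $\sK$ is spanned by the indicator vectors of the components.

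Let $C$ be a component and let $L\in\Omega$. The hyperplane $L=0$ misses the
points of $C$ at infinity, so $\|x\|=O(1+|L(x)|)$ on $C$. The sum of the
points of $C\cap\{L=s\}$ is thus an entire function of $s$ of at most linear
growth. It is therefore affine linear, and the indicator vector of $C$ lies
in $\sK$.

Conversely let $c\in\sK$, and let $p_j\ne p_l$ lie on the same component
$C$, which is then not a line. We use two classical facts
\cite[Chapter~III, \S1]{ACGH}: monodromy acts on a hyperplane section of $C$
as the full symmetric group, and a generic tangent hyperplane of $C$ has
one ordinary contact and is otherwise transversal to $C$. By biduality the
dual hypersurface of $C$ is not contained in the dual of a point or of
another component. So such a hyperplane $L^*=0$ meets $Z$ transversally in
$\delta-2$ further points. For $L\in\Omega$ near $L^*$, two of the arcs have
the form $a(s)\pm b(s)\sqrt{s-s_0}$, with $s_0$ small and $b(s_0)\ne0$. Here
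$a$, $b$ and the other arcs are holomorphic on a disc which contains $0$ and
$s_0$. By the monodromy statement, the two arcs are $\omega_{p_j}$ and
$\omega_{p_l}$ on a nonempty open subset of $\tilde\Omega$, in the usual
topology. Evaluate $c$ at any point of this subset where it is regular. The
function $\sum_\nu c_\nu\,\omega_{p_\nu}(s)$ is affine linear, since its
derivatives of order at least two vanish at $s=0$. So the square roots
cancel, and $c_j=c_l$ at that point. Hence $c_j=c_l$ in $\ff$, which proves
the claim.

Suppose that $\sK_r=\sK_{r+1}$, and let $c$ belong to this space.
Differentiating the relations with $k\le r$ shows that
$\partial c\in\sK_r=\sK_{r+1}$. Differentiating the relation with $k=r+1$ then
shows that $c\in\sK_{r+2}$. So the chain $\ff^\delta=\sK_1\supset\sK_2\supset\cdots$
decreases strictly until it reaches $\sK\ne0$, and therefore
$\sK_\delta=\sK$. At a generic point of $\tilde\Omega$ the equations of
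$\sK_\delta$ have the same rank as over $\ff$. This proves the first assertion.

If $\sum_{j\in T}\partial^2p_j$ vanishes identically, then differentiation
shows that the indicator vector of $T$ lies in $\sK$. For each of the
finitely many other subsets $T$, the sum is nonzero at a generic point.
Together with the claim this proves the second assertion.
\end{proof}

\section{Applications and Path Counts}

Theorem~\ref{main} concerns small $t$. To apply it we need a homotopy whose
paths can be followed from $t=1$. In this section $X=\cc^n$, and
$L^t:=(tL_1,t^2L_2,\ldots,t^nL_n)$.

We use the parameter continuation theorem of Morgan and Sommese \cite{MS}.
In a finite dimensional affine space of square polynomial systems, the
systems with the largest number of nonsingular zeros form a dense Zariski
open set, and over this set the nonsingular zeros form a covering space.

\subsection{Start systems}

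\begin{lemma}\label{start}
Let $\sF$ be a finite dimensional vector space of square systems which
contains $g-L^t$ for all $t$. Let $D$ be the largest number of nonsingular
zeros of a member of $\sF$, and let $G\in\sF$ have $D$ of them. Then for
almost all $\gamma\in\cc$,
\[
   H:=(1-t^{n+1})(g-L^t)+\gamma t^{n+1}G
\]
is a graded homotopy whose nonsingular zeros over $(0,1]$ form $D$ disjoint
smooth arcs, starting at the nonsingular zeros of $G$. Every path with
endpoint in $V$ is the tail of one of these arcs.
\end{lemma}

\begin{proof}
The homotopy has the form (\ref{graded}), with
$M_k=L_k+t^{n+1-k}(g_k-t^kL_k-\gamma G_k)$. The Zariski open set
$\sF^\circ$ of systems with $D$ nonsingular zeros is stable under nonzero
scalars. For fixed $t\in(0,1]$, the system $\gamma^{-1}H(\cdot,t)$ tends to
$t^{n+1}G\in\sF^\circ$ as $\gamma\to\infty$. So $H(\cdot,t)\notin\sF^\circ$
for only finitely many $\gamma$. The exceptional pairs $(t,\gamma)$ thus form
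a semialgebraic set of real dimension at most one, and its projection to the
$\gamma$-plane has measure zero. For all other $\gamma$ we obtain the $D$
arcs. The last statement follows from part 1 of Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{counts}
With probability one, Algorithm~\ref{alg} returns the numerical irreducible
decomposition of $V$ for each of the following choices.
\begin{enumerate}
\item If $\deg f_k\le d_k$ with $d_1\ge\cdots\ge d_N\ge1$, it can be run with
 $d_1\cdots d_{\min(n,N)}$ paths, whose start points have roots of unity as
 coordinates.
\item If $N=n$, let $Q_k$ be the Newton polytope of $f_k$ plus a generic
 affine linear function. It can be run from the zeros of a generic system
 with Newton polytopes $Q_1,\ldots,Q_n$, and the number of paths is then
 their mixed volume.
\item If $N=n$, it can be run with the homotopy {\rm (\ref{basic})} from the
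 solutions $\sZ_n$ of the embedded system $\sE_n$ of \cite{SV}.
\end{enumerate}
\end{corollary}

\begin{proof}
Assign $d_k=1$ to any appended zero polynomials. Let $R_0$ be the invertible
matrix formed by the first $n$ columns of $R$. The $k$-th entry of
$R_0^{-1}g$ is $f_k$ plus a combination of $f_{n+1},\ldots,f_N$, so its degree
is at most $d_k$. For the first choice apply Lemma~\ref{start} to
\[
  \sF=R_0\cdot\{(h_1,\ldots,h_n):\deg h_k\le d_k\},\qquad
  G=R_0\cdot(x_1^{d_1}-1,\ldots,x_n^{d_n}-1),
\]
and use B\'ezout's theorem. For the second, let $h_k$ range over the
polynomials supported in $Q_k$. Each $Q_k$ contains the origin, so the generic
number of zeros in $\cc^n$ is the mixed volume \cite{LW}, and these zeros are
nonsingular by Theorem~\ref{bertini}.

The system $\sE_n$ consists of $f+\Lambda z=0$ and $L_k+z_k=0$ for
$k=1,\ldots,n$, with a generic matrix $\Lambda$. Eliminating $z$ and taking
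$R=\Lambda^{-1}$ gives (\ref{basic}) at $t=1$. The tuples $L'$ of affine linear
functions for which $g-L'$ has fewer than the generic number of nonsingular
zeros form a proper algebraic set $\Sigma$. The tuples $L$ with $L^t\in\Sigma$
for some $t\in(0,1]$ form a semialgebraic set of real codimension at least one.
So for almost all $L$ the nonsingular zeros form arcs over $(0,1]$, as in
Lemma~\ref{start}. In all three cases Theorem~\ref{main} completes the proof.
\end{proof}

Once $\sE_n$ is solved, the cascade follows $\#\sZ_n+\cdots+\#\sZ_1$ paths,
where $\sZ_i$ is the set of solutions of $\sE_i$ with $z\ne0$. The third
choice keeps only the first term. For a generic square system of degree
$d\ge2$ every $\sZ_i$ has $d^n$ points. The full cascade then follows
$(n+1)d^n$ paths including those that solve $\sE_n$, and the first choice
follows $d^n$.

\subsection{Sharpness}

The count in the first part of Corollary~\ref{counts} cannot be lowered. Take
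$f_k=x_k^{d_k}-1$ for $k\le\min(n,N)$, and let any remaining $f_k$ be zero.
This system has $d_1\cdots d_{\min(n,N)}$ witness points, and a method which
obtains them as endpoints needs a path for each. The bound is optimal as a
function of the degrees. On particular systems, equation-by-equation methods
\cite{HSW,DLR} may follow fewer paths.

\smallskip

The exponents $1,2,\ldots,n$ in (\ref{basic}) cannot be lowered either.
Consider $g_k=t^{a_k}L_k$ with integers $1\le a_1\le\cdots\le a_n$, and suppose
that $a_i=a_{i+1}$. Let $f=(x_{i+1},\ldots,x_n,0,\ldots,0)$. Then
$g_i=\sum_{k>i}c_kg_k$, where the $c_k$ depend only on $R$ and $c_{i+1}\ne0$.
On every path we have $L_i=\sum_{k>i}c_kt^{a_k-a_i}L_k$. A path ending at the
witness point $p$ of the linear space $V$ would therefore give
\[
  \sum_{k>i,\ a_k=a_i}c_kL_k(p)=0 .
\]
Since $p$ depends only on $L_1,\ldots,L_i$, this fails for generic $L_{i+1}$.
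So the exponents must be distinct, which forces $a_k\ge k$.

\section{Conclusions and Future Directions}

We have shown that the witness sets of all components, their multiplicities,
and their separation from one another and from the junk are determined by the
paths of one homotopy. The paths can be followed independently of each other,
and in terms of the degrees their number is the least possible. Part 3 of
Theorem~\ref{main} also addresses the last problem raised in \cite[\S6]{SV},
that of telling paths to components from paths to singular isolated solutions
by an end game.

\smallskip

We have not implemented the method, and we make no claim about running time
in floating point arithmetic. Three questions arise. First, for $i\ge1$ the
endpoints are singular zeros of $H(\cdot,0)$ even on reduced components, and
the choice of slice is made by terms of size $t^{i+1}$. The precision needed
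to follow and group the paths, and to detect the cancellation in $\Res_p$,
remains to be bounded. Second, part 4 of Theorem~\ref{main} offers either
second derivatives with a search over subsets, or linear algebra with
derivatives of high order. A method which combines low order with linear
algebra would be preferable. Third, the sum $\Res_p$ has at most $K-1$ polar
coefficients, each of them a Cauchy integral. Rigorous enclosures of these
integrals could be the basis of a numerical certificate that a point is junk.

\end{document}
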